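\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\kk}{\mathbf k}
\newcommand{\CT}{\mathcal T}
\newcommand{\CI}{\mathcal I}
\newcommand{\CU}{\mathcal U}
\newcommand{\Lab}{\mathfrak L}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\ins}{\mathbin{\blacktriangleright}}
\newcommand{\hins}{\mathbin{\widehat{\blacktriangleright}}}
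\newcommand{\hplug}{\mathbin{\widehat{\rhd}}}
\newcommand{\gr}{\mathbin{\curvearrowright}}
\newcommand{\hgr}{\mathbin{\widehat{\curvearrowright}}}
\newcommand{\hot}{\mathbin{\hat\otimes}}

\title{When is the algebraic deformation for (S)PDEs trivial?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruned and Manchon showed that the Hopf algebras of Regularity Structures are Taylor deformations of the Butcher-Connes-Kreimer and extraction-contraction Hopf algebras. We decide which of these deformations are trivial. One explicit map removes all Taylor terms from the recentering coproduct. The same map removes them from the renormalisation by trees with no polynomial at the root, and it respects the cointeraction and the degree. In contrast, the full deformed insertion and plugging Lie algebras are not residually finite-dimensional. They are therefore not isomorphic to the undeformed ones, and no change of basis makes their dual coproducts finite sums. We also show that restricting to the trees of a nonlinear equation can make the recentering deformation non-trivial.
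\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In the theory of Regularity Structures \cite{reg}, the solution of a singular SPDE is expanded over iterated integrals indexed by decorated trees. Bruned, Hairer and Zambotti \cite{BHZ} organised these expansions with two coproducts in cointeraction: $\Delta_2$ recenters the integrals and $\Delta_1$ renormalises them. They resemble the Butcher-Connes-Kreimer coproduct \cite{Butcher,CK} and the extraction-contraction coproduct \cite{CHV,CEM}. However, every cut edge now produces an infinite Taylor series. A related coproduct governs the schemes for dispersive PDEs of \cite{BS}.

The main theorem of Bruned and Manchon \cite{BM} says that these structures are deformations of the classical ones. They work with the dual products on the span $\CT$ of decorated trees. These are the grafting $\gr$, the plugging $\rhd$, the insertion $\ins$ and an associative product $\star$. Each has a deformation, denoted by $\hgr$, $\hplug$, $\hins$ and $\star_2$ respectively, which differs from it by terms with fewer derivatives on the edges. The product $\star_2$ is dual to $\Delta_2$, and $\hins$ gives $\Delta_1$ through the Guin-Oudom procedure \cite{GO}.

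The next question about a deformation is whether it is trivial, that is, isomorphic to the structure one started from. For grafting the answer is yes. An isomorphism $\Theta$ is constructed in \cite{BM}, building on \cite{BCCH}. Foissy \cite{Foissy} wrote it as an exponential, and Bruned and Katsetsiadis \cite{BK2} lifted it to the deformed Grossman-Larson Hopf algebra. But, as observed in \cite{BM}, $\Theta$ does not produce $\hplug$, $\star_2$ or $\hins$. Later work describes $\star_2$ by means of post-Lie algebras \cite{BK1,JZ,Foissy}, and these as deformations of a pre-Lie algebra \cite{BST}. To our knowledge the question has remained open for both coproducts of \cite{BHZ}. We answer it as follows, writing $\CT^\circ$ for the span of the trees with no polynomial at the root.

\begin{theorem}\label{main}
There is an explicit linear automorphism $\Lambda$ of $\CT$, preserving the shape and the degree of trees, for which (i) and (ii) hold. Statement (iii) shows that no other map removes the deformation completely.
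\begin{enumerate}
\item[(i)] $\Lambda$ is a Hopf algebra isomorphism from $(\CT,\star)$ onto $(\CT,\star_2)$. Its adjoint conjugates $\Delta_2$ to the coproduct without Taylor terms.
\item[(ii)] One has $\Lambda(\sigma\ins\tau)=\Lambda\sigma\hins\Lambda\tau$ for all $\tau\in\CT$ if and only if $\sigma\in\CT^\circ$. Thus $\Lambda$ also trivialises the renormalisation Hopf algebra built on $\CT^\circ$, its action on $\CT$, and its cointeraction with recentering.
\item[(iii)] The Lie algebra of $\hins$ does not embed in the Lie algebra of $\ins$. This remains true if one discards the one-node trees and allows root polynomials in a single variable only. Likewise, the Lie algebra of $\hplug$ does not embed in that of $\rhd$.
\end{enumerate}
\end{theorem}

The restriction in (ii) is natural for SPDEs, since the BPHZ character vanishes on trees with a polynomial at the root (Remark~\ref{bphz}). The situation for all the products of \cite{BM} is summarised below.
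\begin{center}
\begin{tabular}{lll}
\toprule
Product & Is the deformation trivial? & Reference\\
\midrule
grafting $\hgr$ & yes & \cite{BM}\\
recentering $\star_2$ & yes & Theorem~\ref{recentering}\\
insertion $\hins$ of trees in $\CT^\circ$ & yes & Theorem~\ref{insertion}\\
insertion $\hins$ of all trees & no & Theorem~\ref{obstruction}\\
plugging $\hplug$ & no & Theorem~\ref{obstruction}\\
\bottomrule
\end{tabular}
\end{center}

Let us describe the map. Let $\dn_e$ lower the derivative on an edge $e$, and let $\partial_v$ differentiate the polynomial at a node $v$. If $e_-$ and $e_+$ are the lower and upper ends of $e$, then
\begin{equation}\label{two_maps}
\Theta=\exp\Big(\sum_e\dn_e\cdot\partial_{e_-}\Big),\qquad
\Lambda=\exp\Big(\sum_e\dn_e\cdot(\partial_{e_-}-\partial_{e_+})\Big).
\end{equation}
The first formula is Foissy's \cite{Foissy}, and it is our starting point. The additional term makes the exponent invariant under a simultaneous translation of all the nodes. This is what is needed to handle the polynomials that $\star_2$ and $\hins$ spread over a tree. Differences of polynomials along edges were used for another purpose by Bailleul and Hoshino \cite{BH}, who build from them a basis adapted to paracontrolled calculus.

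For (iii) we need an invariant of abstract Lie algebras. The undeformed ones are residually finite-dimensional. In the deformed ones we exhibit a non-zero element which lies in every ideal of finite codimension. The reason is that the operator $\dn_e$, which is surjective and locally nilpotent, can be recovered from iterated brackets.

The paper is organised as follows. Section~\ref{sec:2} recalls the products and rewrites them with generating series. Section~\ref{sec:3} proves (i) and (ii), and Section~\ref{sec:4} proves (iii). Section~\ref{sec:5} treats the two restrictions made in applications. The isomorphisms survive the truncation by degree. After restriction to a rule, the recentering Lie algebra is a quotient of the undeformed one. For equations such as $\Phi^4_3$ it is not isomorphic to the undeformed algebra of the same rule.

\section{Deformed products and generating series}\label{sec:2}

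This section fixes notation and states the results of \cite{BM} that we use. We then put the products in a form where each deformation is a scalar factor.

\subsection{Decorated trees and their products}

Fix a field $\kk$ of characteristic zero, an integer $d\ge0$ and a non-empty finite set $\Lab$ of types. A \emph{shape} $T$ is a non-planar rooted tree whose edges are typed by $\Lab$. It has nodes $N_T$, edges $E_T$ and a root $\varrho$. An edge $e$ joins $e_-$ to $e_+$, with $e_-$ closer to the root. We write $C_v$ for the set of edges with $e_-=v$. For $v\neq\varrho$, we write $e(v)$ for the edge with $e_+=v$.

A decorated tree $T^\fn_\fe$ is a shape with maps $\fn:N_T\to\N^{d+1}$ and $\fe:E_T\to\N^{d+1}$. The space $\CT$ is spanned by their isomorphism classes, and $\CT^\circ$ by those with $\fn(\varrho)=0$. Put $E=\Lab\times\N^{d+1}$. For $a\in E$, the \emph{planted} tree $\CI_a(\tau)$ is obtained by joining $\tau$ to a new root, decorated by $0$, through an edge decorated by $a$. The tree product merges roots and adds their decorations. Every tree can thus be written $X^k\prod_j\CI_{a_j}(\tau_j)$. We set $\one=X^0$ and $X_i=X^{\varepsilon_i}$, where $\varepsilon_0,\dots,\varepsilon_d$ is the canonical basis. A tree with a negative entry in some decoration is zero.

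Three families of operators act on the decorations of a given shape:
\begin{itemize}
\item $x_{v,i}$ adds $\varepsilon_i$ to $\fn(v)$;
\item $\partial_{v,i}$ multiplies by $\fn(v)_i$ and subtracts $\varepsilon_i$ from $\fn(v)$;
\item $\dn_{e,i}$ subtracts $\varepsilon_i$ from $\fe(e)$.
\end{itemize}
We regard $x_v,\partial_v,\dn_e$ as vectors indexed by $i$ and use multi-index powers.

Let $\sigma=X^k\prod_{j=1}^n\CI_{a_j}(\sigma_j)$, let $f:\{1,\dots,n\}\to N_\tau$ and let $\ell\in(\N^{d+1})^n$. Define $G_{f,\ell}(\sigma,\tau)$ by taking $\big(\prod_j\partial_{f(j)}^{\ell_j}/\ell_j!\big)\tau$ and grafting each $\sigma_j$ at $f(j)$ through an edge decorated by $a_j-\ell_j$. The deformed products of \cite[Secs.~3.3--3.4]{BM} are
\begin{align}
\sigma\star_2\tau&=\sum_{f,\ell}\Big(\sum_{v\in N_\tau}x_v\Big)^kG_{f,\ell}(\sigma,\tau),\label{def_star}\\
\sigma\hplug_v\tau&=\sum_{\ell}x_v^k\,G_{v,\ell}(\sigma,\tau),\label{def_plug}\\
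\sigma\hins_v\tau&=\big(P_v(\tau)\star_2\sigma\big)\rhd_vT_v(\tau).\label{def_ins}
\end{align}
In \eqref{def_plug}, $v$ also denotes the constant map. Keeping only $\ell=0$ in \eqref{def_star} and \eqref{def_plug} defines $\star$ and $\rhd_v$. In \eqref{def_ins}, $P_v(\tau)$ is the subtree of $\tau$ rooted at $v$, and $T_v(\tau)$ is obtained by replacing this subtree with a node decorated by $0$. Using $\star$ in \eqref{def_ins} defines $\ins_v$. The power of the sum in \eqref{def_star} contains multinomial coefficients. They are needed for the duality below, and are not displayed in the notation $\tilde\uparrow^k$ of \cite{BM}.

Summing over $v\in N_\tau$ gives $\hplug,\rhd,\hins,\ins$. A superscript $\mathrm{nr}$ means that the root is omitted from the sum. Finally, grafting of planted trees is given by
\[
\CI_a(\sigma)\hgr\CI_b(\tau)=\CI_b\big(\CI_a(\sigma)\star_2\tau\big),
\]
and $\gr$ is defined in the same way with $\star$.

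Let $\Delta$ be the coproduct which is multiplicative for the tree product and makes the $X_i$ and the planted trees primitive. Pair trees by declaring them orthogonal, with $\langle T^\fn_\fe,T^\fn_\fe\rangle=|\mathrm{Aut}(T^\fn_\fe)|\prod_v\fn(v)!$. We recall the following from \cite[Sec.~3]{BM}.
\begin{enumerate}
\item[(a)] $(\CT,\star_2,\Delta)$ is a Hopf algebra. The adjoint of $\star_2$ is the multiplicative map given by $\Delta_2X_i=X_i\hot\one+\one\hot X_i$ and
\begin{equation}\label{Delta2}
\Delta_2\CI_a(\tau)=(\id\hot\CI_a)\Delta_2\tau+\sum_{\ell\in\N^{d+1}}\frac1{\ell!}\,\CI_{a+\ell}(\tau)\hot X^\ell .
\end{equation}
Here $\hot$ is the completed tensor product of \cite[Sec.~2.3]{BHZ}.
\item[(b)] The products $\hgr$, $\hplug$ and $\hins$ are pre-Lie. The Guin-Oudom Hopf algebra of a pre-Lie algebra is the enveloping algebra of its commutator bracket \cite{GO}. For $\hins$, its product is adjoint to $\Delta_1$.
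\item[(c)] The cointeraction takes the form
\begin{equation}\label{cointeraction}
\sigma\hins(\tau_1\star_2\tau_2)=(\sigma\hins^{\mathrm{nr}}\tau_1)\star_2\tau_2+\tau_1\star_2(\sigma\hins\tau_2).
\end{equation}
\end{enumerate}
The undeformed products have the same properties. The adjoint $\Delta_2^{\mathrm{cl}}$ of $\star$ is given by \eqref{Delta2} with only the term $\ell=0$. It is a Butcher-Connes-Kreimer coproduct in which node polynomials are split binomially, and all its sums are finite.

\subsection{Generating series}

Given a shape $T$, attach a vector $\xi_v$ of $d+1$ indeterminates to each node, and a vector $p_e$ to each edge. Set
\[
T[\xi]=\sum_{\fn,\fe}\ \prod_{v\in N_T}\frac{\xi_v^{\fn(v)}}{\fn(v)!}\prod_{e\in E_T}p_e^{\fe(e)}\ T^\fn_\fe .
\]
Edges keep their variables in all our operations, so we omit $p$ from the notation. Linear and bilinear maps act coefficientwise, with separate variables for separate arguments. This action commutes with the substitution of linear forms for the $\xi_v$. Every decorated tree is a non-zero multiple of a coefficient of some $T[\xi]$, so identities can be checked on these series. From the definitions,
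\begin{equation}\label{symbols}
\partial_{v,i}T[\xi]=\xi_{v,i}T[\xi],\qquad
\dn_{e,i}T[\xi]=p_{e,i}T[\xi],\qquad
x_{v,i}T[\xi]=\frac{\partial}{\partial\xi_{v,i}}T[\xi].
\end{equation}
In particular $\exp(\eta\cdot x_v)$ replaces $\xi_v$ by $\xi_v+\eta$.

Let $S$ and $T$ be shapes, with node variables $\eta$ and $\xi$. Write $\eta_\varrho$ for the root variable of $S$, and $C$ for the set of edges at the root of $S$. We need two gluings.

For $f:C\to N_T$, the shape $S\cup_fT$ is obtained by deleting the root of $S$ and attaching each $e\in C$ to $f(e)$. Its variables $\xi'$ are $\xi_w+\eta_\varrho$ at $w\in N_T$, and $\eta_u$ at the non-root nodes $u$ of $S$.

For $v\in N_T$ and $f:C_v\to N_S$, the shape $S\circ_{v,f}T$ is obtained by replacing $v$ with $S$. Each $e\in C_v$ is attached to $f(e)$, and $e(v)$, if it exists, ends at the root of $S$. Its variables $\xi''$ are $\eta_u+\xi_v$ at $u\in N_S$, and $\xi_w$ at the nodes $w\ne v$ of $T$.

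\begin{lemma}\label{series}
One has
\begin{align}
S[\eta]\star_2T[\xi]&=\sum_{f:C\to N_T}\exp\Big(\sum_{e\in C}p_e\cdot\xi_{f(e)}\Big)\,(S\cup_fT)[\xi'],\label{series_star}\\
S[\eta]\hins_vT[\xi]&=\sum_{f:C_v\to N_S}\exp\Big(\sum_{e\in C_v}p_e\cdot\eta_{f(e)}\Big)\,(S\circ_{v,f}T)[\xi''].\label{series_ins}
\end{align}
The same formulae without the exponential factors hold for $\star$ and $\ins_v$.
\end{lemma}

\begin{proof}
Fix $f$ in \eqref{def_star}. The sum over $\ell$ applies $\prod_{e\in C}\exp(\dn_e\cdot\partial_{f(e)})$ to the pair of trees before they are glued. By \eqref{symbols}, this gives the factor in \eqref{series_star}. The root decoration $k$ of the left argument is summed with weight $\eta_\varrho^k/k!$. This applies $\exp(\eta_\varrho\cdot\sum_{w\in N_T}x_w)$ after the gluing, which gives the variables $\xi'$.

For \eqref{series_ins}, use \eqref{series_star} with the subtree of $T$ rooted at $v$ on the left and with $S$ on the right. This subtree has root variable $\xi_v$ and root edges $C_v$. Plugging the result into $T_v(\tau)$ changes no decoration.
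\end{proof}

\section{Trivialisation of recentering and insertion}\label{sec:3}

We define $\Lambda$ and compute its effect on the two gluings. For recentering it accounts for the whole deformation. For insertion it accounts for all but one factor.

\subsection{The isomorphism}

On the trees of shape $T$, set
\[
L=\sum_{e\in E_T}\sum_{i=0}^d\dn_{e,i}\,(\partial_{e_-,i}-\partial_{e_+,i}).
\]
This operator commutes with isomorphisms of shapes, so it is well defined on $\CT$. It lowers the sum of the edge decorations, so it is locally nilpotent. Hence $\Lambda=\exp L$ is a linear automorphism of $\CT$ with inverse $\exp(-L)$. It preserves shapes, and $\Lambda\CT^\circ=\CT^\circ$. For example, with $|r|=\sum_ir_i$,
\[
\Lambda\big(X^m\CI_a(X^n)\big)=\sum_{\ell,r}(-1)^{|r|}\binom m\ell\binom nr\,X^{m-\ell}\,\CI_{a-\ell-r}(X^{n-r}).
\]
By \eqref{symbols},
\begin{equation}\label{q}
\Lambda T[\xi]=e^{q_T(\xi)}\,T[\xi],\qquad q_T(\xi)=\sum_{e\in E_T}p_e\cdot(\xi_{e_-}-\xi_{e_+}).
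\end{equation}

\begin{lemma}\label{coboundary}
With the convention $p_{e(v)}=0$ when $v$ is the root of $T$,
\begin{align}
q_{S\cup_fT}(\xi')&=q_S(\eta)+q_T(\xi)+\sum_{e\in C}p_e\cdot\xi_{f(e)},\label{q_star}\\
q_{S\circ_{v,f}T}(\xi'')&=q_S(\eta)+q_T(\xi)+\sum_{e\in C_v}p_e\cdot\eta_{f(e)}-p_{e(v)}\cdot\eta_\varrho.\label{q_ins}
\end{align}
\end{lemma}

\begin{proof}
We compare the contributions edge by edge. In $S\cup_fT$, both ends of an edge of $T$ are translated by $\eta_\varrho$, so its contribution is unchanged. The edges of $S$ outside $C$ are not affected. An edge $e\in C$ contributes $p_e\cdot(\xi_{f(e)}+\eta_\varrho-\eta_{e_+})$. This exceeds its contribution to $q_S(\eta)$ by $p_e\cdot\xi_{f(e)}$.

In $S\circ_{v,f}T$, both ends of an edge of $S$ are translated by $\xi_v$. The edges of $T$ not touching $v$ are not affected. The lower variable of an edge $e\in C_v$ changes from $\xi_v$ to $\xi_v+\eta_{f(e)}$. The upper variable of $e(v)$ changes from $\xi_v$ to $\xi_v+\eta_\varrho$.
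\end{proof}

\subsection{Recentering}

\begin{theorem}\label{recentering}
The map $\Lambda$ is a Hopf algebra isomorphism $(\CT,\star,\Delta)\to(\CT,\star_2,\Delta)$. It is the only unital algebra morphism $(\CT,\star)\to(\CT,\star_2)$ which preserves shapes and fixes all the $X_i$ and all the $\CI_a(\one)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{series}, \eqref{q} and \eqref{q_star},
\begin{align*}
\Lambda\big(S[\eta]\star T[\xi]\big)&=\sum_fe^{q_{S\cup_fT}(\xi')}(S\cup_fT)[\xi']\\
&=e^{q_S(\eta)+q_T(\xi)}\,S[\eta]\star_2T[\xi]=\Lambda S[\eta]\star_2\Lambda T[\xi].
\end{align*}
Next, $\Delta T[\xi]=\sum T'[\xi]\otimes T''[\xi]$. The sum runs over the ways of sharing the branches at the root between two shapes $T'$ and $T''$, both with root variable $\xi_\varrho$. Since $q_T=q_{T'}+q_{T''}$, we get $\Delta\Lambda=(\Lambda\otimes\Lambda)\Delta$. The unit and counit are clearly preserved. Moreover $L$ kills $X_i$ and $\CI_a(\one)$.

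Let $\Lambda'$ be another morphism as in the statement, and let $F$ be the space where $\Lambda'$ and $\Lambda$ agree. It is a subalgebra for $\star$, and it is the direct sum of its components of given shape. It contains the $X^k$. It contains the $\CI_a(X^k)$, because
\[
X_i\star\CI_a(X^k)-\CI_a(X^k)\star X_i=\CI_a(X^{k+\varepsilon_i}).
\]
The part of $\CI_a(\sigma)\star\CI_b(\tau)$ with one root edge is $\CI_a(\sigma)\gr\CI_b(\tau)$. So the planted elements of $F$ are stable under $\gr$. Moving each edge decoration to the upper end of its edge identifies the planted trees with the free pre-Lie algebra on the $\CI_a(X^k)$ \cite{CL}. Hence $F$ contains all planted trees. Finally, $X^k\prod_{j=1}^n\CI_{a_j}(\tau_j)$ is the part with $n$ root edges of $\CI_{a_1}(\tau_1)\star\dots\star\CI_{a_n}(\tau_n)\star X^k$. Thus $F=\CT$.
\end{proof}

For the pairing of Section~\ref{sec:2}, the adjoint of $\partial_{v,i}$ is $x_{v,i}$. The adjoint of $\dn_{e,i}$ is the operator $\up_{e,i}$ which adds $\varepsilon_i$ to $\fe(e)$. Transposing Theorem~\ref{recentering} gives the following.

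\begin{corollary}\label{dual}
The map
\[
\Lambda^*=\exp\Big(\sum_e\up_e\cdot(x_{e_-}-x_{e_+})\Big)
\]
is a bijection of the space of formal sums of trees with a bounded number of edges. It is multiplicative for the tree product, and
\[
\Delta_2^{\mathrm{cl}}\,\Lambda^*=(\Lambda^*\hot\Lambda^*)\,\Delta_2 .
\]
\end{corollary}

For instance, the series
\[
(\Lambda^*)^{-1}\CI_a(\one)=\sum_{\ell,m}\frac{(-X)^\ell}{\ell!\,m!}\,\CI_{a+\ell+m}(X^m)
\]
is primitive for $\Delta_2$, although $\CI_a(\one)$ is not.

\begin{remark}
Here is a heuristic reading of $\Lambda^*$. An edge stands for a kernel $D^aK(z_{e_-}-z_{e_+})$. The inverse of $\Lambda^*$ replaces it by the formal Taylor series, based at $z_{e_-}-z_{e_+}$, of the constant $D^aK(0)$. A constant kernel produces no Taylor terms when it is recentered. These series are purely formal, and we make no claim about their convergence in a model.
\end{remark}

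\begin{remark}
Multiply the exponent in \eqref{series_star} by a parameter $t$. The same proof shows that $\exp(tL)$ maps $\star$ to the resulting product. So the deformation is also trivial as a one-parameter family. Taking the parts with one root edge shows that $\Lambda$, like $\Theta$, sends $\gr$ to $\hgr$. It therefore also covers the coproduct associated with \cite{BS} in \cite[Sec.~4.1]{BM}.
\end{remark}

\subsection{Insertion and cointeraction}

\begin{theorem}\label{insertion}
For all trees $\sigma,\tau$ and every $v\in N_\tau$,
\begin{equation}\label{normal_form}
\Lambda^{-1}\big(\Lambda\sigma\hins_v\Lambda\tau\big)=\sum_{\ell\in\N^{d+1}}\frac1{\ell!}\,\big(\partial_\varrho^\ell\sigma\big)\ins_v\big(\dn_{e(v)}^\ell\tau\big),
\end{equation}
where only $\ell=0$ is kept if $v$ is the root. An element $\sigma\in\CT$ satisfies $\Lambda(\sigma\ins\tau)=\Lambda\sigma\hins\Lambda\tau$ for all $\tau$ if and only if $\sigma\in\CT^\circ$.
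\end{theorem}

\begin{proof}
By \eqref{series_ins}, \eqref{q} and \eqref{q_ins},
\[
\Lambda S[\eta]\hins_v\Lambda T[\xi]=e^{p_{e(v)}\cdot\eta_\varrho}\,\Lambda\big(S[\eta]\ins_vT[\xi]\big).
\]
In view of \eqref{symbols}, this is \eqref{normal_form}. If $\sigma\in\CT^\circ$, the terms with $\ell\ne0$ vanish.

Conversely, take $\tau=\CI_{(\ft,\varepsilon_i)}(\one)$. The terms with $\ell\neq0$, summed over $v$, reduce to $\CI_{(\ft,0)}(\partial_{\varrho,i}\sigma)$. If they vanish for every $i$, then $\sigma\in\CT^\circ$.
\end{proof}

For $I\subset\{0,\dots,d\}$, let $\CT^I$ be spanned by the trees with at least one edge whose root decoration is supported in $I$. In \eqref{series_ins}, the variable at the root of the result is either the root variable of $T$ or the sum of the two root variables. Hence $\CT^I$ and $\CT^\circ$ are pre-Lie subalgebras, both for $\ins$ and for $\hins$.

\begin{corollary}\label{joint}
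The map $\Lambda$ is a pre-Lie isomorphism $(\CT^\circ,\ins)\to(\CT^\circ,\hins)$, and the same holds for $\CT^\emptyset$. Its multiplicative extension to forests is an isomorphism of the Guin-Oudom Hopf algebras. For every forest $w$ of trees in $\CT^\circ$ and every $\tau\in\CT$,
\[
\Lambda(w\ins\tau)=\Lambda w\hins\Lambda\tau,\qquad
\Lambda(w\ins^{\mathrm{nr}}\tau)=\Lambda w\hins^{\mathrm{nr}}\Lambda\tau .
\]
For $\sigma\in\CT^\circ$, the cointeraction \eqref{cointeraction} is the image under $\Lambda$ of the undeformed one.
\end{corollary}

\begin{proof}
Since \eqref{normal_form} holds node by node, both identities are true when $w$ is a single tree. The Guin-Oudom construction is functorial. It defines the action of forests by
\[
(\sigma w)\ins\tau=\sigma\ins(w\ins\tau)-(\sigma\ins w)\ins\tau,
\]
where $\sigma\ins w$ is computed by the Leibniz rule. For $\ins^{\mathrm{nr}}$ the recursion is the same, with $\sigma\ins w$ unchanged. All the left arguments stay in $\CT^\circ$, so we conclude by induction on the number of trees in $w$. The last claim follows from these identities and Theorem~\ref{recentering}.
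\end{proof}

\section{Obstructions for insertion and plugging}\label{sec:4}

Formula \eqref{normal_form} leaves one interaction, between the root polynomial of the inserted tree and the edge below it. We now show that no linear change of basis removes it. The same method applies to plugging.

\subsection{Residually finite-dimensional Lie algebras}

A Lie algebra is \emph{residually finite-dimensional} if the intersection of its ideals of finite codimension is zero. This property passes to subalgebras. For its classical relation to duality, see \cite{Michaelis}.

\begin{proposition}\label{undeformed_rf}
The Lie algebras of $(\CT,\ins)$ and $(\CT,\rhd)$ are residually finite-dimensional.
\end{proposition}

\begin{proof}
Give $T^\fn_\fe$ the weight $|E_T|+\sum_v|\fn(v)|+\sum_e|\fe(e)|$. This weight is additive under both products, and there are finitely many trees of each weight. The trees of weight greater than $n$ therefore span an ideal of finite codimension. These ideals have zero intersection.
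\end{proof}

Throughout this section we fix a type $\ft$ and a direction $i$. We write $X=X_i$ and $\CI_a=\CI_{(\ft,a\varepsilon_i)}$ for $a\in\N$, and we set
\[
\CU=\operatorname{span}\{X^m\CI_a(X^n):m,n,a\in\N\}.
\]
Three commuting operators act on $\CU$. The operator $x_-$ raises $m$, the operator $x_+$ raises $n$, and $\dn$ lowers $a$. Note that $\dn$ is surjective and locally nilpotent.

\begin{theorem}\label{obstruction}
Let $\fh$ be one of the following:
\begin{enumerate}
\item[(a)] a Lie subalgebra of $(\CT,\hins)$ containing $\CU$;
\item[(b)] a Lie subalgebra of $(\CT,\hplug)$ containing $\CU$ and all the $X^k$ with $k\ge1$.
\end{enumerate}
Then $\fh$ is not residually finite-dimensional. In particular, it embeds in neither of the Lie algebras of $(\CT,\ins)$ and $(\CT,\rhd)$.
\end{theorem}

Both cases rest on the next lemma.

\begin{lemma}\label{criterion}
Let $\fh$ be a Lie algebra containing $\CU$ as a subspace, and let $Y$ be a vector space. Let $\beta:\CU\otimes Y\to\fh$ be a linear map such that $\beta(u\otimes y)$ always belongs to the ideal generated by $u$. Suppose that $K\in\operatorname{End}(\CU)\otimes\operatorname{End}(Y)$ and $Q\in\operatorname{End}(Y)$ satisfy
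\begin{equation}\label{transfer}
\beta K\,(\dn\otimes\id)=\beta K\,(\id\otimes Q).
\end{equation}
Then the image of $\beta K$ lies in every ideal of $\fh$ of finite codimension.
\end{lemma}

\begin{proof}
Let $J$ be such an ideal, and put
\[
Z=\{u\in\CU:\beta K(u\otimes Y)\subset J\}.
\]
Write $K=\sum_rK_r'\otimes K_r''$, a finite sum. If $K_r'u\in J$ for every $r$, then $u\in Z$. Hence $Z$ has finite codimension in $\CU$. By \eqref{transfer}, $Z$ is stable under $\dn$. On the finite-dimensional space $\CU/Z$, the induced operator is both surjective and nilpotent. This forces $Z=\CU$.
\end{proof}

\subsection{The insertion product}

We first turn the elements of $\CU$ into binary operations. Let $D$ be the operator $\sum_vx_{v,i}$ on $\CT$. For $u=X^m\CI_a(X^n)$, set
\[
\mu_u(\sigma,\tau)=\big(X^m\CI_a(D^n\tau)\big)\star_2\sigma,
\]
and extend linearly in $u$. Then $\mu_u(\one,\one)=u$. Define the commuting operators
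\[
A^-=x_-+\dn,\qquad A^+=x_+,\qquad B=x_-+x_+
\]
on $\CU$. They satisfy
\begin{equation}\label{defect}
\dn=A^-+A^+-B .
\end{equation}

\begin{lemma}\label{mu}
For $u\in\CU$ and $\sigma,\tau,\omega\in\CT$,
\begin{gather}
\mu_u(D\sigma,\tau)=\mu_{A^-u}(\sigma,\tau),\quad
\mu_u(\sigma,D\tau)=\mu_{A^+u}(\sigma,\tau),\quad
D\mu_u(\sigma,\tau)=\mu_{Bu}(\sigma,\tau),\label{balance}\\
\omega\hins\mu_u(\sigma,\tau)=\mu_u(\omega\hins\sigma,\tau)+\mu_u(\sigma,\omega\hins\tau).\label{derivation}
\end{gather}
\end{lemma}

\begin{proof}
Put $U=\sum_{m,n,a}\frac{\eta_-^m\eta_+^n}{m!\,n!}\,p^a\,X^m\CI_a(X^n)$, with scalar variables $\eta_\pm$ and $p$. By \eqref{series_star},
\begin{equation}\label{series_mu}
\mu_U\big(S[\xi],T[\zeta]\big)=\sum_{w\in N_S}e^{p\,\xi_{w,i}}\;V_w[\xi+\eta_-\varepsilon_i,\ \zeta+\eta_+\varepsilon_i].
\end{equation}
Here $V_w$ is obtained by grafting $T$ at the node $w$ of $S$, through an edge of type $\ft$ with variable $p\varepsilon_i$. All the nodes of $S$ are translated by $\eta_-\varepsilon_i$, and all those of $T$ by $\eta_+\varepsilon_i$.

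On $U$, the operators $x_\pm$ act as $\partial/\partial\eta_\pm$ and $\dn$ acts as $p$. On the series of a shape, $D$ is the derivative along the simultaneous translation of all nodes by $\varepsilon_i$. Thus applying $D$ to the first argument, to the second argument or to the result acts on \eqref{series_mu} as
\[
p+\frac{\partial}{\partial\eta_-},\qquad\frac{\partial}{\partial\eta_+},\qquad\frac{\partial}{\partial\eta_-}+\frac{\partial}{\partial\eta_+}
\]
respectively. This proves \eqref{balance}.

Identity \eqref{derivation} is an instance of the cointeraction, and we check it directly. Insert a series $W[\theta]$ at a node $v$ of $V_w$, using \eqref{series_ins}. If $v\in N_T$, we obtain the terms of $\mu_U(S[\xi],W[\theta]\hins_vT[\zeta])$. If $v\in N_S$ and $v\ne w$, we obtain the terms of $\mu_U(W[\theta]\hins_vS[\xi],T[\zeta])$ in which $T$ is grafted outside $W$. In both cases the shapes, variables and factors agree. If $v=w$, the new edge is reattached to a node $r$ of $W$, and it carries the factor $e^{p\,\xi_{v,i}}e^{p\,\theta_{r,i}}$. The variable of $r$ in $W[\theta]\hins_vS[\xi]$ is $\theta_r+\xi_v$. So these are exactly the terms in which $T$ is grafted inside $W$.
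\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstruction}(a)]
\emph{Step 1: expansion of a bracket.} Let $b$ be a planar binary tree whose internal nodes carry distinct labels. Each internal node $k$ has two slots, $(k,-)$ and $(k,+)$. Each slot is occupied by a leaf or by another internal node. Call $(j,k,\kappa)$ an \emph{incidence} of $b$ if the internal node $j$ occupies the slot $(k,\kappa)$.

Given elements $u_k\in\CU$, evaluate $b$ by placing $\one$ at the leaves and $\mu_{u_k}$ at the node $k$. The slot $(k,-)$ provides the first argument. This defines a multilinear map $\mu_b$. Write $A_k^\pm$ and $B_k$ for the operators acting on $u_k$. By \eqref{balance},
\begin{equation}\label{incidence}
\mu_b\circ(B_j-A_k^\kappa)=0\qquad\text{for every incidence $(j,k,\kappa)$ of $b$.}
\end{equation}
Since $\omega\hins\one=\omega$, identity \eqref{derivation} shows that $\mu_b\hins\mu_{b'}$ is the sum of the maps $\mu_{b''}$, where $b''$ runs over the trees obtained by substituting $b$ for one leaf of $b'$.

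Define $\beta:\CU^{\otimes4}\to\fh$ by
\[
\beta(u_1\otimes u_2\otimes u_3\otimes u_4)=[u_4,[u_3,[u_2,u_1]]].
\]
Expanding the commutators gives $\beta=\sum_bc_b\,\mu_b$, where the $c_b$ are integers and $b$ has labels $\{1,2,3,4\}$. Let $b_0$ be the tree with incidences
\[
(2,1,-),\qquad(3,1,+),\qquad(1,4,+).
\]
It occurs only in the term $-\big(u_3\hins(u_2\hins u_1)\big)\hins u_4$, and only once there. Hence $c_{b_0}=-1$.

\emph{Step 2: isolating $b_0$.} Let $K$ be the product of the operators $B_j-A_k^\kappa$ over the $21$ triples $(j,k,\kappa)$ with $j\ne k$ which are not incidences of $b_0$. A tree $b\neq b_0$ has an incidence among these triples. The factors of $K$ commute, so \eqref{incidence} gives $\mu_bK=0$. Therefore
\[
\beta K=-\mu_{b_0}K .
\]
Take $Y=\CU^{\otimes3}$, corresponding to the labels $2,3,4$. By \eqref{defect} and \eqref{incidence},
\[
\mu_{b_0}K\,\dn_1=\mu_{b_0}K\,(A_1^-+A_1^+-B_1)=\mu_{b_0}K\,(B_2+B_3-A_4^+).
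\]
So Lemma~\ref{criterion} applies with $Q=B_2+B_3-A_4^+$. It remains to prove that $\mu_{b_0}K\neq0$.

\emph{Step 3: non-vanishing.} Let $\CU_0\subset\CU$ be spanned by the trees with $a=0$. On $\CU_0$ we have $\dn=0$. The space $\CU_0^{\otimes4}$ is a polynomial ring in eight variables $x_{k,\kappa}$. On it, $A_k^\kappa$ is multiplication by $x_{k,\kappa}$, and $B_k$ is multiplication by $x_{k,-}+x_{k,+}$.

Number the leaves of $b_0$ from $1$ to $5$. For a polynomial $G$ in the $x_{k,\kappa}$, define $\bar G\in\kk[y_1,\dots,y_5]$ by replacing $x_{k,\kappa}$ with the sum of the $y_l$ over the leaves $l$ of the subtree occupying $(k,\kappa)$. Iterating \eqref{series_mu} with $p=0$ gives
\begin{equation}\label{evaluation}
\mu_{b_0}(G)=\sum_TT\{\bar G\}.
\end{equation}
Here $T$ runs over a non-empty finite family, independent of $G$, of rooted trees with node set $\{1,\dots,5\}$. The symbol $T\{\cdot\}$ is linear, and $T\{\prod_ly_l^{n_l}\}$ is the tree $T$ with decoration $n_l\varepsilon_i$ at the node $l$ and $(\ft,0)$ on all edges.

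The linear form $\bar B_j-\bar A_k^\kappa$ vanishes only if the leaves above $j$ are exactly those of the subtree occupying $(k,\kappa)$. In a binary tree this happens only when $j$ occupies $(k,\kappa)$. Hence $\bar K$ is a non-zero polynomial of degree $21$.

Let $G$ be the product over $l$ of the $(22l)$-th power of the variable of the slot containing the leaf $l$. In every monomial of $\overline{KG}=\bar K\prod_ly_l^{22l}$, the exponent of $y_l$ lies between $22l$ and $22l+21$. The numbering of the nodes can thus be read from their decorations. Consequently distinct pairs, made of a tree $T$ and a monomial, give non-isomorphic decorated trees in \eqref{evaluation}. No cancellation occurs, and $\mu_{b_0}(KG)\ne0$.

This non-zero element lies in every ideal of $\fh$ of finite codimension. The claim on embeddings follows from Proposition~\ref{undeformed_rf}.
\end{proof}

\subsection{The plugging product}

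It is noted in \cite{BM} that plugging at the root is commutative for $\rhd$ but not for $\hplug$. This shows that $\hplug$ is not transported from $\rhd$ by $\Theta$. We now exclude every isomorphism of the Lie algebras.

\begin{proof}[Proof of Theorem~\ref{obstruction}(b)]
Put $z_1=x_-$, $z_2=x_+$ and $z_3=x_-+\dn$. By \eqref{def_plug}, for $u\in\CU$ and a polynomial $f$,
\[
f(X)\hplug u=\big(f(z_1)+f(z_2)\big)u,\qquad u\hplug f(X)=f(z_3)u .
\]
Let $Y=st\,\kk[s,t]$, and define $\beta\big(u\otimes f(s)g(t)\big)=[f(X),[g(X),u]]$. With $(c_1,c_2,c_3)=(1,1,-1)$, we have
\[
\beta(u\otimes F)=\sum_{j,k=1}^3c_jc_k\,F(z_j,z_k)\,u .
\]
The operator $K=(s-z_2)(s-z_3)(t-z_1)(t-z_2)$ on $\CU\otimes Y$ kills every term except $(j,k)=(1,3)$. Therefore
\[
\beta K(u\otimes F)=\dn^2\,(z_1-z_2)(z_3-z_2)\,F(z_1,z_3)\,u .
\]
Since $\dn=z_3-z_1$, identity \eqref{transfer} holds with $Q$ equal to multiplication by $t-s$. Moreover
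\[
\beta K\big(\CI_2(\one)\otimes st\big)=x_-^2(x_--x_+)^2\,\CI_0(\one)\neq0 .
\]
Lemma~\ref{criterion} and Proposition~\ref{undeformed_rf} conclude the proof.
\end{proof}

We obtain an exact criterion in terms of the polynomials allowed at the root.

\begin{corollary}\label{dichotomy}
For $I\subset\{0,\dots,d\}$, the following are equivalent:
\begin{enumerate}
\item[(1)] $I$ is empty;
\item[(2)] the pre-Lie algebras $(\CT^I,\ins)$ and $(\CT^I,\hins)$ are isomorphic;
\item[(3)] their Guin-Oudom Hopf algebras are isomorphic;
\item[(4)] there is a coalgebra $H$, whose coproduct takes values in the algebraic tensor product $H\otimes H$, and a non-degenerate pairing making this coproduct adjoint to the Guin-Oudom product of $(\CT^I,\hins)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Corollary~\ref{joint} gives (1)$\Rightarrow$(2), and functoriality gives (2)$\Rightarrow$(3). The undeformed Hopf algebra is graded by the weight of Proposition~\ref{undeformed_rf}, with finite-dimensional components. Taking for $H$ its graded dual proves (3)$\Rightarrow$(4).

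Assume (4). Every element of $H$ lies in a finite-dimensional subcoalgebra \cite[Thm.~2.2.1]{Sweedler}. The orthogonal of such a subcoalgebra meets $\CT^I$ in a Lie ideal of finite codimension. So the Lie algebra of $(\CT^I,\hins)$ is residually finite-dimensional. If $I$ contained some $i$, then $\CT^I$ would contain the space $\CU$ built on this direction. This contradicts Theorem~\ref{obstruction}.
\end{proof}

The argument for (4)$\Rightarrow$(1) applies equally to $(\CT,\hins)$ and $(\CT,\hplug)$. The infinite sums in the unprojected coproduct $\Delta_1$ are thus unavoidable. Those in $\Delta_2$ are removed by Corollary~\ref{dual}.

\section{Applications to Regularity Structures}\label{sec:5}

In applications the coproducts are projected according to the degree, and the trees are required to conform to a rule. We examine these two restrictions in turn. The extended decorations of \cite{BHZ} are not considered.

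\subsection{Truncation by degree}

Fix a scaling $\mathfrak s\in\N_{>0}^{d+1}$ and real numbers $\deg\ft$ for $\ft\in\Lab$. With $|k|_{\mathfrak s}=\sum_i\mathfrak s_ik_i$ and $\ft_e$ the type of $e$, set
\[
\deg T^\fn_\fe=\sum_v|\fn(v)|_{\mathfrak s}+\sum_e\big(\deg\ft_e-|\fe(e)|_{\mathfrak s}\big).
\]
Let $\CT_+$ be spanned by the trees $X^k\prod_j\CI_{a_j}(\tau_j)$ with $\deg\CI_{a_j}(\tau_j)>0$ for all $j$. Let $\CT^\circ_-$ be spanned by the trees of $\CT^\circ$ of negative degree. Projecting a coproduct onto these trees amounts to restricting the adjoint product to their span.

\begin{corollary}\label{degree}
The map $\Lambda$ preserves the degree. It restricts to a Hopf algebra isomorphism $(\CT_+,\star)\to(\CT_+,\star_2)$ and to a pre-Lie isomorphism $(\CT_-^\circ,\ins)\to(\CT_-^\circ,\hins)$. It intertwines the left actions of both algebras on $\CT$.
\end{corollary}

\begin{proof}
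Each term of $L$ subtracts the same vector $\varepsilon_i$ from an edge and from a node, so $L$ preserves the degree. If this node is not the root, the degree of each branch at the root is unchanged. If it is the root, the degree of one branch increases and the others are unchanged. Hence $L$ preserves $\CT_+$ and $\CT^\circ_-$, and so do $\Lambda^{\pm1}$.

The space $\CT_+$ is a Hopf subalgebra for $\star$, since adding polynomials or branches of positive degree to a branch increases its degree. The space $\CT_-^\circ$ is stable under $\ins$, since the degree is additive. We conclude by Theorems~\ref{recentering} and~\ref{insertion}.
\end{proof}

Together with the results of Sections~\ref{sec:3} and~\ref{sec:4}, this completes the proof of Theorem~\ref{main}.

\begin{remark}\label{bphz}
Let us recall why $\CT^\circ$ suffices for BPHZ renormalisation. The BPHZ character $g$ is determined by the condition that the renormalised integral of each tree of negative degree has mean zero at the origin \cite[Sec.~6]{BHZ}. Let $\tau$ be such a tree with root decoration $k\neq0$. Assume that $g$ vanishes on the trees with fewer edges and a non-zero root decoration. Then every term that extracts only proper subtrees of $\tau$, or nothing, keeps a factor $X^k$ at the root, and so vanishes at the origin. The terms that extract all the edges at once evaluate to $g(\tau)$ there. Hence $g(\tau)=0$.
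\end{remark}

\begin{remark}
Theorem~\ref{obstruction} concerns the unprojected insertion product, as studied in \cite{BM}. We do not know whether the deformation is trivial on the span of all trees of negative degree, root polynomials included.
\end{remark}

\subsection{Rules}

Following \cite[Sec.~5]{BHZ}, we consider a normal rule $R$. For us this is a map assigning to each type $\ft$ a set $R(\ft)$ of finite multisets in $E$, which contains the empty multiset and is closed under taking sub-multisets. A tree \emph{conforms} to $R$ if, at each non-root node $v$, the decorations of the edges in $C_v$ form an element of $R(\ft_{e(v)})$.

The primitive elements of $\CT_+$ are spanned by the $X_i$ and the planted trees of positive degree. Denote this space by $\widehat\fl$ when it carries the commutator of $\star_2$, and by $\fl$ for that of $\star$. By \eqref{def_star}, the $X_i$ commute in $\widehat\fl$ and
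\begin{equation}\label{brackets}
[X_i,\CI_a(\tau)]=\CI_a\Big(\sum_vx_{v,i}\,\tau\Big)-\CI_{a-\varepsilon_i}(\tau),\qquad[w,w']=w\hgr w'-w'\hgr w
\end{equation}
for planted $w,w'$. For $\fl$, one drops the term $\CI_{a-\varepsilon_i}(\tau)$ and uses $\gr$.

Adding edges at a node cannot repair a violation of $R$. The non-conforming trees therefore span an ideal in both Lie algebras. Let $\widehat\fl_R$ and $\fl_R$ be the quotients. The first is the Lie algebra of the structure group defined by $R$.

By Corollary~\ref{degree}, $\Lambda$ induces a surjection $\fl\to\widehat\fl_R$ for every $R$. It need not factor through $\fl_R$, because lowering an edge can make a tree conform. The next result shows that no other map does better.

\begin{theorem}\label{rules}
Suppose that
\begin{enumerate}
\item[(1)] some $a\in E$ occurs in no multiset of $R$;
\item[(2)] for some type $\ft$, the set $R(\ft)$ contains $\{(\ft,0),(\ft,0)\}$, and contains $\{(\ft',0)\}$ for every $\ft'\in\Lab$.
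\end{enumerate}
Then $\fl_R$ has a non-zero abelian ideal and $\widehat\fl_R$ has none. In particular, they are not isomorphic.
\end{theorem}

Condition (1) holds as soon as the nonlinearity involves finitely many derivatives. Condition (2) holds for the usual rules of $\Phi^4_3$, of the generalised parabolic Anderson model and of the scalar generalised KPZ equation.

\begin{proof}
Take $a$ as in (1). In $\fl_R$, grafting a tree $\CI_a(\tau)$ onto a planted tree gives zero. So the classes of the trees $\CI_a(\tau)$ span an abelian ideal. It is non-zero, since it contains $\CI_a(X^k)$ for large $k$.

Now let $J$ be a non-zero ideal of $\widehat\fl_R$. Put $z_k=\CI_{(\ft,0)}(X^k)$, where all the entries of $k$ are large. If an element of $J$ has a non-zero component $\sum_ic_iX_i$, then its bracket with $z_k$ is a combination of planted trees. Its one-edge part is $\sum_ic_iz_{k+\varepsilon_i}\neq0$. In all cases, $J$ therefore contains a non-zero combination
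\[
w=\sum_{\ft',m}\CI_{(\ft',m)}(\tau_{\ft',m})
\]
of conforming planted trees.

The planted trees generate a polynomial ring under the tree product. Consider the differential operators in $X$, with coefficients in this ring,
\[
Q_{\ft'}=\sum_m\frac1{m!}\,\CI_{(\ft',0)}(\tau_{\ft',m})\,\partial_X^m .
\]
At least one of them is non-zero. Such operators form an integral domain. A non-zero one does not kill $X^k$ for large $k$, since different $m$ give different powers of $X$.

Call the upper end of the root edge of a planted tree its \emph{first node}. In each term of $[w,z_k]$ and $[w,[w,z_k]]$, the first node comes either from $w$ or from $z_k$. In the former case its decoration is bounded independently of $k$. In the latter case it differs from $k$ by a bounded amount. For large $k$, terms of the two kinds cannot cancel. The terms of the latter kind make up $w\hgr z_k$ and $w\hgr(w\hgr z_k)$ respectively.

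Choose $\ft'$ with $Q_{\ft'}\ne0$. The terms of $w\hgr z_k$ whose first node has its outgoing edge decorated by $(\ft',0)$ add up to $\CI_{(\ft,0)}(Q_{\ft'}X^k)$. This is non-zero, and it conforms by (2). Replacing $w$ by $[w,z_k]\in J$, we may thus assume that $Q_\ft\neq0$.

Choose a new large $k$ for this $w$. The terms of $w\hgr(w\hgr z_k)$ whose first node has two outgoing edges, both decorated by $(\ft,0)$, add up to $\CI_{(\ft,0)}(Q_\ft^2X^k)$. This is again non-zero, and it conforms by (2). Hence $[w,[w,z_k]]\ne0$. Since $w$ and $[w,z_k]$ belong to $J$, this ideal is not abelian.
\end{proof}

\appendix
\section{Symbolic index}

\begin{center}
\begin{tabular}{lll}
\toprule
Symbol & Meaning & Section\\
\midrule
$\CT$, $\CT^\circ$ & Decorated trees; those with root decoration $0$ & 2.1\\
$x_v$, $\partial_v$, $\dn_e$ & Operators on node and edge decorations & 2.1\\
$\star$, $\star_2$ & Products adjoint to $\Delta_2^{\mathrm{cl}}$ and $\Delta_2$ & 2.1\\
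$\rhd$, $\hplug$ & Plugging and its deformation & 2.1\\
$\ins$, $\hins$ & Insertion and its deformation & 2.1\\
$T[\xi]$ & Generating series of the shape $T$ & 2.2\\
$\Lambda$, $q_T$ & The isomorphism and its exponent on $T[\xi]$ & 3.1\\
$\CT^I$ & Trees with an edge and root decoration supported in $I$ & 3.3\\
$\CU$ & Two-node trees in one fixed direction & 4.1\\
$\CT_+$, $\CT_-^\circ$ & Truncations by degree & 5.1\\
$\fl_R$, $\widehat\fl_R$ & Recentering Lie algebras of a rule & 5.2\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
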